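\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Meridional rank of the orbifold groups of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n(K)$ be the quotient of the group of a knot $K$ by the $n$-th power of a meridian. We show that, for every $n\ge 2$ and every knot whose exterior is a graph manifold, the number of meridians needed to generate $G_n(K)$ is the bridge number of $K$. The same holds for satellites built from meridionally tame knots, with arbitrary patterns, provided that Schubert's inequality is an equality at each step. This strengthens the conclusion of a theorem of Boileau, Dutra, Jang and Weidmann and enlarges the class of knots to which it applies. It also determines the meridional ranks and bridge numbers of the twist spins of these knots.
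\end{abstract}

\maketitle

Let $K\subset S^3$ be a knot with group $G(K)$, meridian $m$ and bridge number $b(K)$. For $n\ge2$ put
$$G_n(K):=G(K)/\ncl{m^n}.$$
This is the fundamental group of the orbifold with underlying space $S^3$ and singular set $K$ of order $n$. We also put $G_\infty(K):=G(K)$. In all these groups the conjugates of $m$ are called \emph{meridians}, and $w_n(K)$ denotes the least number of meridians that generate $G_n(K)$. Thus $w(K):=w_\infty(K)$ is the meridional rank, and
$$w_p(K)\le w_n(K)\le w(K)\le b(K)\qquad\text{if $p$ divides $n$.}$$
Cappell and Shaneson \cite[Problem 1.11]{Ki} asked whether $w(K)=b(K)$. The known cases include the following.
\begin{enumerate}
\item Montesinos knots \cite{BZie}, torus knots \cite{RZ} and knots with $w(K)=2$ \cite{BZim}.
\item Twisted knots and many arborescent knots \cite{BBK,BBKM}, and certain iterated cables \cite{CH}.
\item The class $\mathcal K$ generated from the meridionally tame knots by connected sums and braid satellites, by Boileau, Dutra, Jang and Weidmann \cite{BDJW}. It contains all non-trivial knots whose exterior is a graph manifold.
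\item Iterated untwisted Whitehead doubles of $2$-bridge knots, by Gao, Gu, Li and Wang \cite{GGLW}. Single Whitehead doubles of knots satisfying a variant of tameness are the subject of Dutra's preprint \cite{Du}.
\end{enumerate}

We study the stronger equality $w_n(K)=b(K)$, about which much less is known. For $n=2$ it follows from the Coxeter quotients of \cite{BBK,BBKM} for the knots considered there, and it is stated for torus links in \cite[Remark 22]{BW}. For each $n$, Joseph and Pongtanapaisan \cite{JP} construct infinitely many knots that satisfy it, using labelings by $n$-cycles.

A subgroup $U$ is \emph{meridional} if finitely many meridians generate it, and $w(U)$ is the least number that suffices. Following \cite{BDJW}, a non-trivial knot $J$ is \emph{meridionally tame} if every meridional $U\le G(J)$ with $w(U)<b(J)$ has the following property. Whenever $U$ meets the conjugate by $g$ of the peripheral subgroup non-trivially, the intersection is $\gp{gmg^{-1}}$, and $gmg^{-1}$ belongs to a set of $w(U)$ meridians generating $U$. Torus knots, $2$-bridge knots and prime $3$-bridge knots are meridionally tame \cite{BDJW}.

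By a \emph{pattern} we mean a knot $P$ in a solid torus $V$ with wrapping number $\omega(P)\ge2$. Here $\omega(P)$ is the least number of points in which $P$ meets a meridian disk of $V$. We write $P(J)$ for a satellite with pattern $P$, non-trivial companion $J$ and any framing. Schubert \cite{Schu} proved that $b(P(J))\ge\omega(P)\,b(J)$.

\begin{definition}
The satellite $P(J)$ is \emph{sharp} if $b(P(J))=\omega(P)\,b(J)$. We denote by $\LL$ the class of knots obtained from meridionally tame knots by repeatedly forming connected sums and sharp satellites.
\end{definition}

Braid satellites and Whitehead doubles are sharp (Lemma~\ref{sharp}), so $\LL$ contains $\mathcal K$. Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $K\in\LL$, then $w(K)=b(K)$.
\item Let $K=K_1\sharp\cdots\sharp K_d$ with $d\ge1$, where each $K_i$ is a sharp satellite of a knot in $\LL$, a torus knot or a $2$-bridge knot. Then
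$$w_n(K)=b(K)\qquad\text{for all } n\ge2.$$
For even $n$ the $K_i$ may also be $3$-bridge knots, or knots whose group maps onto a Coxeter group of rank $b(K_i)$ with meridians going to reflections.
\end{enumerate}
\end{theorem}

Without sharpness we obtain an algebraic form of Schubert's inequality.

\begin{theorem}\label{schubert}
For every $J\in\LL$, every pattern $P$ and all $2\le n\le\infty$ we have $w_n(P(J))\ge\omega(P)\,b(J)$.
\end{theorem}

If the exterior of $K$ is a graph manifold, then each prime summand of $K$ is a torus knot or a cable of a knot in $\mathcal K$. So Theorem~\ref{main} has the following special cases.

\begin{corollary}\label{graph}
Let $2\le n\le\infty$.
\begin{enumerate}
\item If the exterior of $K$ is a graph manifold, then $w_n(K)=b(K)$.
\item If $K$ is an $N$-fold iterated Whitehead double of $J\in\LL$, with $N\ge1$ and arbitrary twists and clasps, then $w_n(K)=b(K)=2^Nb(J)$.
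\end{enumerate}
\end{corollary}

For $n=\infty$, part (2) recovers the meridional ranks in \cite[Theorem 1.1]{GGLW}. It also gives those of the iterated doubles of the square knot, which were left open there.

The orbifold groups, unlike the knot group, give lower bounds for twist-spun knots. The next corollary answers \cite[Question 1.1]{JP} for our knots.

\begin{corollary}\label{spin}
Let $K$ and $n$ be as in Theorem~\ref{main}(2). Then the meridional rank and the least number of minima of the $n$-twist spin of $K$ both equal $b(K)$, and its bridge trisection index is $3b(K)-2$.
\end{corollary}

We do not decide whether $w_n(K)=b(K)$ for all knots. For satellites that are not sharp we only get a lower bound. For finite $n$, arbitrary meridionally tame knots are allowed as companions but not as summands of $K$ itself.

Like \cite{BDJW}, we fold trees of groups, and our complexity is modelled on theirs. Their argument depends on a classification of the meridional subgroups of braid spaces. No such classification is available for general patterns, and we replace it by two ingredients. The first is a Dehn lemma for orbifolds, which bounds the wrapping number by a Betti number (Proposition~\ref{dehn}). The second is to measure subgroups by homology instead of by the number of generators.

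\section{Description of the class $\LL$}\label{class}

We use two results of Schubert \cite{Schu}, see also \cite{Sch}:
\begin{equation}\label{Sc}
b(K\sharp K')=b(K)+b(K')-1,\qquad b(P(J))\ge\omega(P)\,b(J).
\end{equation}
The following observation supplies sharp satellites.

\begin{lemma}\label{sharp}
Suppose that a meridian disk of $V$ meets $P$ in $\omega=\omega(P)$ points and cuts $(V,P)$ into a trivial tangle. Then every satellite $P(J)$ is sharp.
\end{lemma}

\begin{proof}
A minimal bridge sphere of $J$ cuts a thin neighborhood $V$ of $J$ into $2b(J)$ balls. After an isotopy, one of them contains the given trivial tangle and each of the others contains $\omega$ parallel arcs. Enlarge each ball by a thickened bridge disk of $J$. Its tangle is still trivial, and it is now cut off from its side of the bridge sphere by a disk missing $P(J)$. The enlarged balls on one side are disjoint. Hence $P(J)$ meets each side in a trivial tangle with $\omega\,b(J)$ arcs. Now apply \eqref{Sc}.
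\end{proof}

The lemma applies to closed braids. It also applies to patterns of wrapping number two obtained by closing up a rational tangle, such as the Whitehead patterns.

A \emph{labeled tree} $\A$ is a finite tree $A$ with a root $v_0$ and the following data. The root has at least one child, and its children are called \emph{top vertices}. Each vertex $v\ne v_0$ is of one of three kinds and determines a knot $K_v$.
\begin{enumerate}
\item A \emph{leaf} has no children. It is labeled by a non-trivial knot $K_v$.
\item A \emph{pattern vertex} has one child $v'$. It is labeled by a pattern $P_v$ and a framing, and $K_v:=P_v(K_{v'})$.
\item A \emph{sum vertex} has at least two children, and $K_v$ is the connected sum of their knots. No top vertex is a sum vertex.
\end{enumerate}
Let $K_\A$ be the connected sum of the knots of the top vertices. Define
$$c(v):=\begin{cases}b(K_v)&\text{if $v$ is a leaf,}\\ \omega(P_v)&\text{if $v$ is a pattern vertex,}\\ 1&\text{if $v$ is a sum vertex or the root.}\end{cases}$$
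The \emph{height} is given by $h(v_0):=1$ and $h(v'):=h(v)c(v)$ for every child $v'$ of $v$. Finally put
$$s(\A):=\sum_{v}h(v)c(v)-\sum_{v\ne v_0}h(v)=1+\sum_v h(v)\big(c(v)-1\big).$$

\begin{lemma}\label{formula}
Every $K\in\LL$ equals $K_\A$ for a labeled tree $\A$ with meridionally tame leaves and $s(\A)=b(K)$. For $J\in\LL$ and any pattern $P$, the knot $P(J)$ is given by a labeled tree with meridionally tame leaves whose only top vertex is a pattern vertex, and for which $s=\omega(P)\,b(J)$.
\end{lemma}

\begin{proof}
A tree whose only non-root vertex is a leaf $v$ has $s=b(K_v)$. Identifying the roots of two trees describes the connected sum and adds the values of $s-1$. To describe $P(K_\A)$, put a new root and a pattern vertex above $\A$. The old root becomes a sum vertex, or is suppressed if it has only one child. With $\omega=\omega(P)$, the new value of $s$ is $1+(\omega-1)+\omega(s(\A)-1)=\omega\,s(\A)$. The lemma follows by induction from \eqref{Sc} and the definition of sharpness.
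\end{proof}

\section{Description of $G_n(K_\A)$}\label{splitting}

It suffices to treat the case that \emph{$n$ is a prime or $n=\infty$}, and we assume this until the proof of Theorem~\ref{main}.

For a pattern $P$ let $E(P)$ be the exterior of $P$ in $V$, and let $\gamma\subset\partial V$ be a meridian of $V$. Put
$$\Gamma(P)=\Gamma_\infty(P):=\pi_1E(P),\qquad \Gamma_n(P):=\Gamma(P)/\ncl{m^n},$$
where $m$ is the meridian of $P$. In these groups the word meridian always refers to conjugates of $m$, never to $\gamma$. Killing the meridians gives $\pi_1V$. Hence an element of $\pi_1\partial V$ whose image lies in $\ncl m$ is a power of $\gamma$. We will see in Corollary~\ref{inj} that $\pi_1\partial V$ injects into $\Gamma_n(P)$.

We make $A$ into a tree of groups. The vertex group $A_v$, with its meridian $m_v$, is as follows.
\begin{enumerate}
\item At the root it is a cyclic group $\gp{m_v}$ of order $n$.
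\item At a leaf it is $G_n(K_v)$ if $v$ is a top vertex, and $G(K_v)$ otherwise.
\item At a pattern vertex it is $\Gamma_n(P_v)$ if $v$ is a top vertex, and $\Gamma(P_v)$ otherwise.
\item At a sum vertex it is the group $F\times\gp{m_v}$ of the composing space. Here $F$ is free on the longitudes of the summands.
\end{enumerate}
The edge from $v\ne v_0$ to its parent carries a subgroup $C_v\le A_v$. For a top vertex, $C_v:=\gp{m_v}$, and this is identified with the root group. Otherwise $C_v\cong\Z^2$ is the peripheral subgroup of $K_v$, which is identified with the group of the corresponding boundary torus of the parent piece. We also put $C_{v_0}:=A_{v_0}$.

The group of a connected sum is the amalgam of the groups of the summands over a meridian. So van Kampen's theorem shows that this tree of groups has fundamental group $G_n(K_\A)$.

Let $N_v$ be the normal closure of $m_v$ in $A_v$. In each of the four cases the following holds, where $v'$ runs over the children of $v$:
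\begin{equation}\label{free}
C_{v'}\cap N_v=\gp{m_{v'}}\qquad\text{and}\qquad A_v/N_v=\mathop{\ast}_{v'}\;C_{v'}/\gp{m_{v'}}.
\end{equation}

\section{Vertex groups}\label{vertex}

The meridians of $A_v$ are the conjugates of $m_v$ in $A_v$. The trivial subgroup counts as meridional. The following definition contains all we need to know about meridional subgroups.

\begin{definition}
A \emph{gauge} at $v$ is a conjugation invariant function $\rho$ from the meridional subgroups of $A_v$ to the real interval $[0,c(v)]$ with the following properties.
\begin{enumerate}
\item[(G1)] $\rho(1)=0$, $\rho(\gp{m_v})=1$, and $\rho(U)\ge1$ if $U\ne1$.
\item[(G2)] $\rho(\gp{U,U'})\le\rho(U)+\rho(U')$. If $U\cap U'$ contains a meridian, then $\rho(\gp{U,U'})\le\rho(U)+\rho(U')-1$.
\item[(G3)] If $U\cap C_v\ne1$, then $\rho(\gp{U,m_v})\le\rho(U)$.
\item[(G4)] If $v$ is a leaf, then $\rho(A_v)=c(v)$. If $U\cap C_{v'}\ne1$ for a child $v'$ of $v$, then $\rho(U)=c(v)$.
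\end{enumerate}
\end{definition}

If a function $r$ satisfies (G1)--(G3), then so does $\min(r,c(v))$. At the root and at sum vertices the only meridional subgroups are $1$ and $\gp{m_v}$, and (G1) defines a gauge.

\begin{lemma}\label{tame}
If $v$ is a leaf, $K_v$ is meridionally tame and $A_v=G(K_v)$, then $\rho(U):=\min(w(U),c(v))$ is a gauge at $v$.
\end{lemma}

\begin{proof}
(G1) and the first part of (G2) are clear. The rest of (G2) and (G3) are trivial if $\rho(U)=c(v)$, and follow at once from tameness otherwise. Finally $w(A_v)\ge b(K_v)$, because $A_v$ contains the whole peripheral subgroup.
\end{proof}

The rest of this section constructs gauges at pattern vertices. We begin with a remark on surfaces.

\begin{lemma}\label{planar}
Let $S$ be a closed connected orientable surface of genus $g$, cut into planar pieces by finitely many disjoint simple closed curves $\alpha_i$. Let $\gamma'$ be a simple closed curve disjoint from them. Then, in $S$ cut along a suitable subfamily of the $\alpha_i$, the curve $\gamma'$ bounds a planar surface together with at most $g$ copies of curves $\alpha_i$.
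\end{lemma}

\begin{proof}
The dual graph of the decomposition has first Betti number $g$. Cutting along the $g$ curves outside a spanning tree gives a sphere with $2g$ holes. One side of $\gamma'$ contains at most $g$ of them.
\end{proof}

The next proof uses a tower, as in the treatment of Dehn's lemma by Shapiro and Whitehead \cite{SW}. Because of the torsion, some steps of our tower become branched coverings. To descend through them we use the following theorem of Meeks and Yau \cite{MY1,MY2}.

\begin{quote}
In a compact Riemannian $3$-manifold with strictly convex boundary, a smooth simple closed boundary curve that is null-homotopic bounds a disk of least area. Every such disk is properly embedded. Two such disks whose boundaries are equal or disjoint are either equal or have disjoint interiors.
\end{quote}

\begin{proposition}\label{dehn}
Let $p$ be a prime and let $U\le\Gamma_p(P)$ be a meridional subgroup that contains the image of $\gamma^k$ for some $k\ge1$. Then
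$$\omega(P)\le\max\{1,\ \dim H_1(U;\F_p)\}.$$
\end{proposition}

\begin{proof}
Put $d:=\dim H_1(U;\F_p)$ and $d':=\max\{1,d\}$.

\smallskip
\textbf{Step 1: A singular complex.} Let $x_1,\dots,x_r\in\Gamma(P)$ be meridians whose images generate $U$. Consider the resulting epimorphism $F(a_1,\dots,a_r)\to U$. Choose words $u_1,\dots,u_t$ in its kernel whose exponent vectors span a subspace of codimension $d$ in $\F_p^r$. Choose also a word $u_0$ that maps to $\gamma^k$. There are meridians $y_1,\dots,y_l\in\Gamma(P)$ and words $u'_0,\dots,u'_t$ in letters $b_1,\dots,b_l$ such that, in $\Gamma(P)$,
$$u_j(x)=u'_j(y_1^p,\dots,y_l^p)\quad(1\le j\le t),\qquad \gamma^k=u_0(x)\,u'_0(y_1^p,\dots,y_l^p).$$
Let $X$ be the complex of the presentation $\gp{a_1,\dots,a_r,b_1,\dots,b_l\mid u_j=u'_j,\ 1\le j\le t}$, with an annulus attached by one end to each generator and to the loop $u_0u'_0$. We call the other ends of the annuli the \emph{free circles}. The $a_i$ and $b_i$ generate $H_1(X;\Z)$, and the quotient of $H_1(X;\F_p)$ by the $b_i$ has dimension $d$.

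The assignment $a_i\mapsto x_i$, $b_i\mapsto y_i^p$ is induced by a simplicial map $f_0\colon X\to E(P)$ with the following properties. The free circles of the $a_i$ and the $b_i$ cover pairwise disjoint meridian curves of $P$ in $\partial E(P)$, with degree $1$ and $p$ respectively. The last free circle covers $\gamma$ with degree $k$. All other points map to the interior.

\smallskip
\textbf{Step 2: The tower.} Let $Y_0$ be a regular neighborhood of $f_0(X)$ in $E(P)$. Suppose that $f_i\colon X\to Y_i$ is not surjective on $H_1(\,\cdot\,;\Z)$. Then it lifts to a map $f_{i+1}$ into a connected cyclic cover $\widetilde Y_i$ of prime degree. Let $Y_{i+1}\subset\widetilde Y_i$ be a regular neighborhood of $f_{i+1}(X)$. The cover has no section over $f_i(X)$, so $f_{i+1}(X)$ has more simplices than $f_i(X)$. Hence the process stops.

The free circles cover disjoint simple closed curves in $\partial Y_i$. Let $\gamma_i$ be the one that lies over $\gamma$. Each of the others covers a meridian curve of $P$ with degree $1$ or $p$. We call it \emph{heavy} in the first case and \emph{light} in the second. Let $W_i$ be obtained from $Y_i$ by attaching $2$-handles along all heavy and light curves. Let $\Sigma_i$ be the union of the cocores of the handles on heavy curves. We prove the following by downward induction.

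\smallskip
\emph{Claim. The curve $\gamma_i$ bounds a properly embedded disk in $W_i$ that meets $\Sigma_i$ transversely in at most $d'$ points.}
\smallskip

We can regard $W_0$ as a subset of $V$ with $W_0\cap P=\Sigma_0$. So the case $i=0$ proves the proposition.

\smallskip
\textbf{Step 3: The top of the tower.} Here $f_i$ is surjective on first homology. Thus $H_1(W_i;\Z)=0$, and $\partial W_i$ consists of spheres. Let $Y'$ be the union of $Y_i$ and the handles on light curves. The free circle of each $b_j$ covers a light curve once or a heavy curve $p$ times, so it vanishes in $H_1(Y';\F_p)$. Therefore $\dim H_1(Y';\F_p)\le d$. By duality, the component $S$ of $\partial Y'$ that contains $\gamma_i$ has genus at most $d$.

The heavy curves cut $S$ into planar pieces, because $\partial W_i$ consists of spheres. Take the planar surface given by Lemma~\ref{planar} and cap its heavy boundary curves with disks in the corresponding handles. Pushing the result into the interior gives the required disk.

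\smallskip
\textbf{Step 4: Descent.} Suppose that the claim holds for $i+1$, with disk $D$. Let $\Lambda\cong\Z/q$ be the deck group of $\widetilde Y_i\to Y_i$. Attach $2$-handles to $\widetilde Y_i$ along all components of the preimages of the heavy and light curves. This gives a manifold $M\supset W_{i+1}$ on which $\Lambda$ acts, preserving orientation, with quotient $W_i$. Let $\widetilde\Sigma$ be the union of the cocores of those handles whose attaching curve covers a meridian curve of $P$ with degree one. Then $D$ meets $\widetilde\Sigma$ in at most $d'$ points.

Suppose that a heavy or light curve has connected preimage. This preimage is covered by a free circle, whose degree over the meridian curve of $P$ is $1$ or $p$. So $q=p$, the curve is heavy, and its preimage is light. The fixed set $\Phi$ of $\Lambda$ is the union of the cocores belonging to such preimages. It follows that $\Lambda$ permutes the components of $\widetilde\Sigma$ freely, and that the preimage of $\Sigma_i$ is the disjoint union $\widetilde\Sigma\cup\Phi$.

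We now choose a metric in which area counts intersections with $\widetilde\Sigma$. Take an invariant family of thin tubes $\Delta\times[0,1]$ around the components of $\widetilde\Sigma$, with an invariant projection $\mathrm{pr}$ to the disk $\Delta$. We may assume that $D$ meets the tubes in at most $d'$ cross-sections. Start with an invariant metric that is a product on the tubes and near $\partial M$. Change the metric of $\Delta$ away from $\partial\Delta$ so that $\Delta$ has a large area $L$. Finally make $\partial M$ strictly convex by multiplying the metric, in a thin collar, by a fixed function $\ge1$ of the distance to $\partial M$. Then $\mathrm{pr}$ does not increase area, and the area of $D$ is at most $d'L$ plus a constant independent of $L$.

Let $D'$ be a least area disk bounded by $\gamma_{i+1}$. For large $L$ the area formula gives
$$\int_\Delta\#\big(D'\cap\mathrm{pr}^{-1}(y)\big)\,dy\ \le\ \mathrm{area}(D')\ <\ (d'+1)L.$$
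So $D'$ meets $\mathrm{pr}^{-1}(y)$ transversely in at most $d'$ points for some interior point $y$ of $\Delta$. After an equivariant isotopy supported in the tubes, $D'$ meets $\widetilde\Sigma$ transversely in $\nu\le d'$ points. By the theorem of Meeks and Yau, any two translates of $D'$ are equal or have disjoint interiors.

If $\gamma_{i+1}$ is not invariant, then the translates of $D'$ are pairwise disjoint. So $D'$ misses $\Phi$ and projects to the required disk.

Otherwise $\Lambda$ rotates $\gamma_{i+1}$ freely, and therefore preserves each of its two sides in $\partial M$. Near $\gamma_{i+1}$ the distinct translates of $D'$ are linearly ordered from one side to the other, and $\Lambda$ preserves this order. Hence $D'$ is invariant. The action on $D'$ preserves orientation and has exactly one fixed point. Thus $q$ divides $\nu$, and $D'/\Lambda$ is an embedded disk with boundary $\gamma_i$ that meets $\Sigma_i$ in $\nu/q+1$ points. This number is $1$ if $\nu=0$ and at most $\nu$ otherwise. The claim follows.
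\end{proof}

Recall that $\omega(P)\ge2$. Applying the proposition to $U=1$ gives the injectivity used in Section~\ref{splitting}.

\begin{corollary}\label{inj}
The group $\pi_1\partial V$ injects into $\Gamma_p(P)$ for every prime $p$, and hence into $\Gamma(P)$.
\end{corollary}

In $\Gamma(P)$ a meridional subgroup may contain a longitude of $P$, and then the first Betti number need not satisfy (G3). There we use the following consequence of Proposition~\ref{dehn}.

\begin{corollary}\label{deficiency}
Let $U\le\Gamma(P)$ be meridional with $U\cap\pi_1\partial V\ne1$. Then $U$ has a finite presentation with at least $\omega(P)$ more generators than relators.
\end{corollary}

\begin{proof}
Let $\widehat E$ be the cover of $E(P)$ corresponding to $U$. Up to conjugacy in $U$, a finite set of meridians generating $U$ is represented by disjoint simple closed curves $\alpha_i\subset\partial\widehat E$ that lift parallel meridian curves of $P$. Since $U$ contains a non-trivial power of $\gamma$, the preimage of $\gamma$ has a closed component $\gamma'$.

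By the relative core theorem \cite{Mc} there is a compact submanifold $Y\subset\widehat E$ whose inclusion is a $\pi_1$-isomorphism and whose boundary contains $\gamma'$ and the $\alpha_i$. Cap off the spheres in $\partial Y$ with balls. Let $S$ be the component of $\partial Y$ containing $\gamma'$, and let $g$ be its genus.

Attaching $2$-handles along the $\alpha_i$ makes $Y$ simply connected, so these curves cut $S$ into planar pieces. By Lemma~\ref{planar}, a non-trivial power of $\gamma$ lies in a subgroup generated by at most $g$ meridians. Proposition~\ref{dehn}, applied to the image of that subgroup in $\Gamma_2(P)$, gives $\omega(P)\le g$. Finally $Y$ collapses to a finite $2$-complex, and $1-\chi(Y)=1-\frac12\chi(\partial Y)\ge g$.
\end{proof}

\begin{lemma}\label{patterngauge}
There is a gauge at every pattern vertex $v$.
\end{lemma}

\begin{proof}
It suffices to find a conjugation invariant function $r$ that satisfies (G1)--(G3) and has $r(U)\ge\omega(P_v)$ whenever $U\cap\pi_1\partial V\ne1$. Then $\min(r,c(v))$ is a gauge.

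\smallskip
\textbf{Case 1: $A_v=\Gamma_p(P_v)$ with $p$ prime.} Put $r(U):=\dim H_1(U;\F_p)$. There is a homomorphism $A_v\to\F_p$ that sends every meridian to $1$. So any meridian $x\in U$ is non-zero in $H_1(U;\F_p)$, and (G1) holds. The map
$$H_1(U;\F_p)\oplus H_1(U';\F_p)\to H_1(\gp{U,U'};\F_p)$$
is onto, and it kills $(x,-x)$ if $x\in U\cap U'$. This gives (G2). Property (G3) is trivial because $C_v=\gp{m_v}$ has prime order. The lower bound is Proposition~\ref{dehn}.

\smallskip
\textbf{Case 2: $A_v=\Gamma(P_v)$.} We use an elementary substitute for the first $\ell^2$-Betti number, suggested by \cite{Lu} and by the cocycle arguments of \cite{PT}. The link group $A_v$ is residually finite \cite{He}. Choose a descending chain of normal subgroups $R_i$ of finite index with trivial intersection, and put $M_i:=\mathbb Q[A_v/R_i]$. If $x\in A_v$ has infinite order, then its order in $A_v/R_i$ tends to infinity. Hence
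\begin{equation}\label{kernel}
\dim\ker(x-1\colon M_i\to M_i)\big/\dim M_i\longrightarrow0.
\end{equation}
Let $Z^1(U;M_i)$ be the space of maps $z\colon U\to M_i$ with $z(xy)=z(x)+xz(y)$. Taking the limit along a fixed non-principal ultrafilter, put
$$r(U):=\lim\ \dim Z^1(U;M_i)\big/\dim M_i.$$
This is conjugation invariant. A cocycle is determined by its values on generators, and each relator imposes at most $\dim M_i$ linear conditions on them. So $r(U)$ is finite, and Corollary~\ref{deficiency} gives the required lower bound.

Clearly $r(1)=0$ and $r(\gp{m_v})=1$. If $U$ contains a meridian $x$, then the values at $x$ of the coboundaries fill $(x-1)M_i$. By \eqref{kernel} this gives $r(U)\ge1$, which proves (G1).

Restriction embeds $Z^1(\gp{U,U'};M_i)$ into $Z^1(U;M_i)\oplus Z^1(U';M_i)$. If $x\in U\cap U'$ is a meridian, then the image lies in the kernel of the map $(z,z')\mapsto z(x)-z'(x)$, whose range contains $(x-1)M_i$. With \eqref{kernel} this proves (G2).

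Finally let $1\ne x\in U\cap C_v$. Then $x$ has infinite order and commutes with $m_v$. A cocycle $z$ on $\gp{U,m_v}$ that vanishes on $U$ is determined by $z(m_v)$, and
$$xz(m_v)=z(xm_v)=z(m_vx)=z(m_v).$$
So \eqref{kernel} proves (G3).
\end{proof}

\section{Proof of the main theorem}

Theorems~\ref{main} and~\ref{schubert} will follow from the next statement.

\begin{theorem}\label{general}
Let $n$ be a prime or $\infty$, and let $\A$ be a labeled tree with a gauge at every leaf. Then $w_n(K_\A)\ge s(\A)$.
\end{theorem}

By Section~\ref{vertex} we can fix a gauge at every vertex. Put $G:=G_n(K_\A)$ and let $T$ be the Bass--Serre tree of the splitting in Section~\ref{splitting}. We write $G_x$ for the stabilizer of a vertex or edge $x$ of $T$.

A vertex $x$ over $v\in A$ has $G_x=gA_vg^{-1}$. By conjugation it inherits its meridians, the normal subgroup $N_x$, the gauge $\rho$, and the numbers $c(x)$ and $h(x)$.

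Each edge $e$ of $T$ has an \emph{upper} endpoint $x$ and a \emph{lower} endpoint $y$, which lie over a parent and its child respectively. We call $e$ a \emph{downward} edge at $x$, and put
$$h(e):=h(y)=h(x)c(x).$$
The abelian group $G_e$ contains a distinguished meridian $m_e$ of $G_y$, and $G_e\cap N_x=\gp{m_e}$ by \eqref{free}.

\begin{lemma}\label{kurosh}
Let $N_x\le U\le G_x$. Let $e_1,\dots,e_r$ be downward edges at $x$ in distinct $U$-orbits, and let $\gp{m_{e_i}}\le H_i\le U\cap G_{e_i}$. If $U$ is the normal closure in $U$ of $N_x\cup H_1\cup\dots\cup H_r$, then $H_i=U\cap G_{e_i}$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{free} and the Kurosh subgroup theorem, $U/N_x$ is the free product of a free group and of the abelian groups $(U\cap G_e)/\gp{m_e}$, with one edge $e$ from each $U$-orbit of downward edges at $x$. So the groups $(U\cap G_{e_i})/\gp{m_{e_i}}$ are distinct summands in a direct sum decomposition of the abelianization of $U/N_x$. The $H_i$ generate this abelianization. Hence each of them fills its summand.
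\end{proof}

We now describe the objects that will be folded. They are $\mathbb A$-graphs in the sense of \cite{KWM}, but it is convenient to map them to $T$.

\begin{definition}\label{adm}
An \emph{admissible tree} $\B$ consists of a finite tree $B$, a graph morphism $\iota\colon B\to T$, and subgroups $B_x\le G_{\iota(x)}$ for all vertices and edges $x$ of $B$. Each edge group is contained in the groups of its endpoints. We write $G_x$, $N_x$, $m_x$, $h(x)$, $c(x)$ for the data of $\iota(x)$, and require the following.
\begin{enumerate}
\item The vertex groups generate $G$, and the induced map $B\to A$ is onto.
\item For every edge $f$, either $B_f=1$ or $m_f\in B_f$.
\item Every vertex $u$ is of one of two kinds.
\begin{enumerate}
\item It is \emph{small}: $B_u$ is a meridional subgroup of $G_u$ and $\rho(B_u)<c(u)$.
\item It is \emph{large}: $N_u\le B_u$, and $B_u$ is the normal closure in $B_u$ of $N_u$ and the groups of the downward edges of $B$ at $u$.
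\end{enumerate}
\end{enumerate}
Put $\|u\|:=h(u)\rho(B_u)$ if $u$ is small and $\|u\|:=h(u)c(u)$ if $u$ is large. The \emph{complexity} of $\B$ is
$$\kappa(\B):=\sum_u\|u\|-\sum_{f:\,B_f\ne1}h(f).$$
\end{definition}

By (G4), no vertex is both small and large, and
\begin{equation}\label{small}
B_u\cap G_f=1\quad\text{if $u$ is small and $f$ is a downward edge at $u$.}
\end{equation}
For a meridional subgroup $U\le G_u$ put $U^+:=U$ if $\rho(U)<c(u)$, and $U^+:=N_u$ otherwise. A vertex with group $U^+$ is small or large, and in both cases $\|u\|=h(u)\rho(U)$.

The next two lemmas are versions of the folds of types IA and IIA of Bestvina and Feighn \cite{BF}.

\begin{lemma}\label{foldI}
Let $\B$ be admissible. Suppose that $f_1\ne f_2$ are edges at a vertex $u$ with $\iota(f_2)=g\,\iota(f_1)$ for some $g\in B_u$. Then there is an admissible tree $\B'$ with fewer edges and $\kappa(\B')\le\kappa(\B)$.
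\end{lemma}

\begin{proof}
On the branch of $B$ at $u$ that begins with $f_2$, replace $\iota$ by $g^{-1}\iota$ and each group $B_x$ by $g^{-1}B_xg$. Since $g\in B_u$, this preserves admissibility and the complexity. So we may assume that $\iota(f_1)=\iota(f_2)$.

Identify $f_1$ and $f_2$ to an edge $f$ with group $\gp{B_{f_1},B_{f_2}}$, and identify their other endpoints $z_1,z_2$ to a vertex $z$. If both $z_i$ are small, put $B_z:=\gp{B_{z_1},B_{z_2}}^+$. Otherwise put $B_z:=\gp{B_{z_1},B_{z_2}}$. In the second case $z$ is large, because the group of a small $z_i$ lies in $N_z$. The result $\B'$ is admissible.

By (G2) we have $\|z\|\le\|z_1\|+\|z_2\|$. This suffices if one of the $B_{f_i}$ is trivial. If both are non-trivial, we have to show that
$$\|z\|\le\|z_1\|+\|z_2\|-h(f).$$
If $z$ is the upper endpoint of $f$, then both $z_i$ are large by \eqref{small}, and all four terms equal $h(f)$. If $z$ is the lower endpoint, then $h(z)=h(f)$ and both $B_{z_i}$ contain the meridian $m_f$. When both $z_i$ are small, the inequality is (G2). When $z_1$, say, is large, we have $\|z\|=\|z_1\|$, and $\|z_2\|\ge h(f)$ by (G1).
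\end{proof}

\begin{lemma}\label{foldII}
Let $\B$ be an admissible tree to which Lemma~\ref{foldI} does not apply. Suppose that $B_f\ne B_u\cap G_f$ for an edge $f$ and an endpoint $u$ of $f$. Then there is an admissible tree $\B'$ with $\kappa(\B')\le\kappa(\B)$ that has the same $B$, $\iota$ and edge groups, except that the group of $f$ is strictly larger.
\end{lemma}

\begin{proof}
Let $x$ be the upper and $y$ the lower endpoint of $f$.

\smallskip
\textbf{Case 1: $B_f\ne1$.} Then $x$ is large by \eqref{small}. Lemma~\ref{kurosh}, applied to the downward edges at $x$ with non-trivial group, gives $B_f=B_x\cap G_f$. So $u=y$. Replace $B_f$ by $B_y\cap G_f$ and $B_x$ by $\gp{B_x,B_y\cap G_f}$. The vertex $x$ stays large and the complexity does not change.

\smallskip
\textbf{Case 2: $B_f=1$.} Replace $B_f$ by $\gp{m_f}$, which subtracts $h(f)$ from the complexity. The group of a large endpoint already contains $m_f$ and is left unchanged. If $x$ is small, replace $B_x$ by $N_x$. This raises $\|x\|$ by at most $h(x)c(x)=h(f)$. If $y$ is small, replace $B_y$ by $\gp{B_y,m_f}^+$. By (G1) and (G2) this raises $\|y\|$ by at most $h(y)=h(f)$. The result is admissible.

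It remains to see that $\|u\|$ does not increase. We have $B_u\cap G_f\ne1$. If $u=x$, then $u$ was large by \eqref{small}. If $u=y$, then either $u$ was large or (G3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that $k$ meridians generate $G$. Each of them generates the stabilizer of a vertex of $T$ over the root. Let $B\subset T$ be a finite subtree that contains these vertices and maps onto $A$. Give these vertices their full stabilizers, and give all other vertices and all edges the trivial group. This is an admissible tree of complexity at most $k$.

Apply Lemmas~\ref{foldI} and~\ref{foldII} as long as possible. The first reduces the number of edges. The second enlarges a subgroup of one of the finitely generated abelian groups $G_f$. So the process ends with an admissible tree $\B$ to which neither lemma applies, and $\kappa(\B)\le k$.

Let $\widehat G$ be the fundamental group of the tree of groups $\B$, and let $\widehat T$ be its Bass--Serre tree. The inclusions of the vertex groups define an epimorphism $\phi\colon\widehat G\to G$, and $\iota$ extends to a $\phi$-equivariant map $\widehat T\to T$. As neither lemma applies, this map is locally injective, and hence injective. Its image is $G$-invariant and maps onto $A$, so it is also surjective. The kernel of $\phi$ acts trivially on $\widehat T$. It therefore lies in a vertex group and is trivial.

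Consequently $B\to A$ is an isomorphism, and $B_x=G_x$ for all vertices and edges $x$. In particular all vertices are large and all edge groups are non-trivial. Thus
$$k\ \ge\ \kappa(\B)=\sum_vh(v)c(v)-\sum_{v\ne v_0}h(v)=s(\A).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{schubert}]
For Theorem~\ref{main}(1), take the tree given by Lemma~\ref{formula} and $n=\infty$. Its leaves have gauges by Lemma~\ref{tame}, so Theorem~\ref{general} gives $w(K)\ge b(K)$.

For the other statements choose a prime $p$ dividing $n$, with $p=2$ if $n$ is even or infinite. Since $w_n\ge w_p$, it suffices to bound $w_p$ from below.

In the tree that Lemma~\ref{formula} provides for $P(J)$, no leaf is a top vertex. So every leaf has $A_v=G(K_v)$, and Lemma~\ref{tame} applies. This proves Theorem~\ref{schubert}.

For Theorem~\ref{main}(2), represent each summand that is a sharp satellite by such a tree, and each other summand by a single leaf. Identify the roots. The resulting tree has $s(\A)=b(K)$ by \eqref{Sc}. Its top leaves have gauges by Lemmas~\ref{reflection}, \ref{torus} and~\ref{low} below, and its other leaves by Lemma~\ref{tame}. Hence $w_p(K)\ge b(K)$.
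\end{proof}

\begin{proof}[Proof of Corollary~\ref{spin}]
The group of the $n$-twist spin is obtained from $G(K)$ by making $m^n$ central. It maps onto $G_n(K)$, preserving meridians, so its meridional rank $\mu$ is at least $b(K)$. The least number $\beta$ of minima satisfies $\mu\le\beta\le b(K)$ \cite[Section 4]{JP}. The bridge trisection index is at least $3\beta-2$, see \cite{JP}, and at most $3b(K)-2$ by the construction of Meier and Zupan \cite{MZ}.
\end{proof}

\section{Gauges for torus knots}

In this section and the next, $n=p$ is a prime and $v$ is a top leaf labeled by a knot $J$. Thus $A_v=G_p(J)$. Property (G3) is automatic, because $C_v$ has prime order.

Bounding meridional ranks by means of reflections is a familiar idea, see \cite{Co,BBK}. It also produces gauges.

\begin{lemma}\label{reflection}
Let $\varphi\colon G_p(J)\to\mathrm{GL}(W)$ be a representation with $\dim W=b(J)$. Suppose that $\varphi(m)-1$ has rank one and that the images of the maps $\varphi(g)-1$ span $W$. Then there is a gauge at $v$. In particular there is one if $p=2$ and $G(J)$ maps onto a Coxeter group of rank $b(J)$ with meridians going to reflections.
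\end{lemma}

\begin{proof}
Let $W(U)$ be the span of the images of $\varphi(g)-1$ for $g\in U$. It suffices to let $g$ run over generators of $U$, because
$$\varphi(gg')-1=(\varphi(g)-1)\varphi(g')+(\varphi(g')-1).$$
So $W(\gp{U,U'})=W(U)+W(U')$. A meridian in $U\cap U'$ gives a line in $W(U)\cap W(U')$. Hence $\rho(U):=\dim W(U)$ is a gauge. For the last statement use the standard reflection representation of the Coxeter group.
\end{proof}

\begin{lemma}\label{torus}
If $J$ is a non-trivial torus knot, then there is a gauge at $v$.
\end{lemma}

\begin{proof}
We use Levelt's pairs of companion matrices, see \cite{BH}. For related representations of torus knot groups see \cite{Co}. Write $G(J)=\gp{x,y\mid x^q=y^r}$ with $2\le q<r$. Then $b(J)=q$ and $m=x^ky^{-l}$, where $kr-lq=1$.

Let $\varepsilon:=e^{2\pi i/r}$, let $\tau\in\mathbb C^*$, and put $z:=\tau^{qr}$. Let $X$ and $Y$ be the companion matrices, with the coefficients in the last row, of the polynomials
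$$t^q-z^k\qquad\text{and}\qquad\prod_{j=1}^q\big(t-\tau^{lq}\varepsilon^j\big).$$
Then $X^q=z^k$. Also $Y^r=z^l$, since the second polynomial has distinct roots. Put $\varphi(x):=z^{-l}X^r$ and $\varphi(y):=z^kY^{-q}$. Using $kr-lq=1$ we find
$$\varphi(x)^q=z=\varphi(y)^r,\qquad\varphi(x)^k=X,\qquad\varphi(y)^l=Y.$$
So $\varphi$ is a representation of $G(J)$ on $\mathbb C^q$ with $\varphi(m)=XY^{-1}$.

The determinant of $\varphi(m)$ is a non-zero constant times $\tau^q$. Choose $\tau$ so that it is a primitive $p$-th root of unity. The matrices $X$ and $Y$ differ only in their last rows, so the image of $\varphi(m)-1=(X-Y)Y^{-1}$ is the last coordinate axis. Hence $\varphi(m)$ is a complex reflection of order $p$, and $\varphi$ factors through $G_p(J)$. The matrix $X$ permutes the coordinate axes cyclically. So every axis is the image of $\varphi(g)-1$ for some meridian $g$, and Lemma~\ref{reflection} applies.
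\end{proof}

\section{Gauges for $2$-bridge and $3$-bridge knots}

\begin{lemma}\label{low}
If $b(J)=2$, or if $b(J)=3$ and $p=2$, then $\rho(U):=\min(w(U),b(J))$ is a gauge at $v$.
\end{lemma}

\begin{proof}
(G1) and the first part of (G2) are clear. Let $U\cap U'$ contain a meridian. If $w(U)=1$, then $U$ has prime order and lies in $U'$, and symmetrically for $U'$. Otherwise $\rho(U)+\rho(U')-1\ge3\ge b(J)$. This proves (G2).

Property (G4) says that $w_p(J)\ge b(J)$. If $w_p(J)=1$, then the $p$-fold cyclic branched cover of $J$ is simply connected, so $J$ is trivial by the solution of the Smith conjecture \cite{MB}. If $w_2(J)=2$, then $G_2(J)$ is dihedral, so $J$ is a $2$-bridge knot \cite{BZim}.
\end{proof}

\end{document}
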